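\documentclass[11pt,a4paper]{article}
\usepackage{amsmath,amssymb,amsthm,indentfirst}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{definition}[theorem]{Definition}
\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathcal{E}}
\newcommand{\fm}{\mathfrak{m}}
\newcommand{\fr}{\mathfrak{r}}
\allowdisplaybreaks

\title{\bf Affine restriction and Strichartz estimates related to homogeneous hypersurfaces in $\R^4$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

{\bf Abstract:} We prove the affine Stein--Tomas inequality $L^{10/7}\to L^2$ for the graph in $\R^4$ of an arbitrary real homogeneous polynomial in three variables. There is no convexity assumption and no $\varepsilon$-loss, and the constant depends only on the degree. This extends to $\R^4$ a theorem of Carbery, Kenig and Ziesler in $\R^3$, whose proof is tied to the exponent $4$. More generally, we obtain all non-endpoint Strichartz estimates for these symbols, with the optimal power of the Hessian determinant as a weight. This range of exponents fails without homogeneity.

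\tableofcontents

\section{Introduction}

Let $S=\{(\xi,\Phi(\xi))\}$ be a smooth hypersurface in $\R^n$, and let $H\Phi$ be the determinant of the Hessian matrix of $\Phi$. The affine Stein--Tomas inequality for $S$ is
\begin{equation}\label{AST}
\Big(\int |\hat f(\xi,\Phi(\xi))|^2\,|H\Phi(\xi)|^{\frac1{n+1}}d\xi\Big)^{\frac12}\le C\|f\|_{L^{\frac{2(n+1)}{n+3}}(\R^n)} .
\end{equation}
The weight makes (\ref{AST}) affinely invariant and is meant to compensate exactly for vanishing curvature. It is a long-standing problem to prove (\ref{AST}) for degenerate hypersurfaces, in particular for polynomial graphs with a constant depending only on the degree; see \cite{CZ,CKZ,Sto}. Sj\"olin \cite{Sj} settled the case of convex plane curves. In $\R^3$, Oberlin \cite{O1,O2} proved a weak type version. Carbery--Kenig--Ziesler \cite{CKZ} proved (\ref{AST}) for homogeneous polynomials and asked for a uniform constant. Palle \cite{P} treated mixed homogeneous functions and mixed norms, J.~Li \cite{JL} treated smooth surfaces with an $\varepsilon$-loss, and Hickman \cite{H} treated cones.

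For $n\ge4$ the dual exponent in (\ref{AST}) is less than $4$, so the convolution arguments of \cite{O1,O2,CKZ} no longer reach it. Optimal decay of the damped Fourier transform would suffice, but it fails in general \cite{CDMM}. Inequality (\ref{AST}) has been obtained for special classes, such as sums of polynomials in one variable and elliptic symbols with non-vanishing curvature (Kenig--Ponce--Vega \cite{KPV}), and certain hypersurfaces of revolution (Stovall \cite{Sto}). For general polynomials in $\R^4$, Oberlin's theorem \cite{O2} gives $L^{4/3}\to L^{12/5,\infty}$, while (\ref{AST}) concerns $L^{10/7}$. The decoupling inequalities of J.~Li--Yang \cite{LY} apply in $\R^4$, but they lose an $\varepsilon$.

In this paper $n=4$, and $\Phi$ is a real polynomial on $\R^3$, homogeneous of degree $m\ge2$. Its Hessian may be indefinite, and $H\Phi$ may vanish on an arbitrarily singular cone. We write
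\[
\E g(x,t)=\int_{\R^3}e^{i(x\cdot\xi+t\Phi(\xi))}g(\xi)\,d\xi .
\]

\subsection{Weighted $L^2\to L^q_tL^p_x$ estimate of the extension operator}

\begin{theorem}\label{main}
Let $2<q\le\infty$ and $\frac2q+\frac3p=\frac32$. There is a constant $C$, depending only on $m$ and $q$, such that for every real homogeneous polynomial $\Phi$ of degree $m$ on $\R^3$,
\begin{equation}\label{strich}
\big\|\E\big(|H\Phi|^{\frac1{3q}}g\big)\big\|_{L^q_t(\R;L^p_x(\R^3))}\le C\|g\|_{L^2(\R^3)} .
\end{equation}
\end{theorem}

The exponents are optimal up to the endpoint $q=2$, and homogeneity cannot be dropped.

\begin{theorem}\label{nec}
(1) Let $1\le p,q<\infty$ and $\kappa\ge0$. If $\|\E(|H\Phi|^\kappa g)\|_{L^q_tL^p_x}\le C\|g\|_2$ holds with one constant for all homogeneous polynomials of degree $m$, then $\kappa=\frac1{3q}$, $\frac2q+\frac3p=\frac32$ and $q\ge2$.

(2) For $\Phi(\xi)=(|\xi|^2-1)^2$, inequality (\ref{strich}) is false when $q<8/3$.
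\end{theorem}

We do not decide the case $q=2$. Non-homogeneous polynomials and forms in more than three variables are also outside the scope of our proof.

Our starting point is an idea of W.~Li and H.~Wang \cite{LW}, who studied maximal averages over homogeneous graphs in $\R^3$. They write the graph as $(rz,r^m)$, with $z$ on the level curve $\{\Phi=1\}$. The radial curvature never vanishes, and the degeneracy of the level curve can be read off from $H\Phi$; see also Ikromov--Kempe--M\"uller \cite{IKM}. We apply this to the level \emph{surface}.

\subsubsection{The level surface}
Let $\gamma$ be a smooth function of one variable. Where $\Phi>0$, we define $\psi>0$ and $z$ by
\begin{equation}\label{coord}
\psi(v,u)^m=\Phi(v,\gamma(v)+u,1),\qquad z(v,u)=\frac{(v,\gamma(v)+u,1)}{\psi(v,u)} .
\end{equation}
Thus $\Phi(rz)=r^m$. Put
\[
h=(\psi_{vv}-\gamma''\psi_u)\psi_{uu}-\psi_{uv}^2,\qquad W=m\Phi\,\partial_2^2\Phi-(m-1)(\partial_2\Phi)^2 .
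\]

\begin{proposition}\label{hess}
At the point $(v,\gamma(v)+u,1)$ we have $H\Phi=m^3(m-1)\psi^{3m-2}h$ and $W=m^2\psi^{2m-1}\psi_{uu}$. If $H\Phi\not\equiv0$, then $W\not\equiv0$ after a linear change of variables.
\end{proposition}

\subsubsection{Model regions of Type I and Type II}
Let $\mathbb D=\{(v,u)\in\mathbb C^2:|v|<2,\ |u|<1\}$. Let $c_0\le1/20$ be a small constant depending on $m$; it is chosen in Section \ref{secmodel}. The implicit constants in the next definition depend on $m$ but not on $c_0$.

\begin{definition}\label{model}
Let $\gamma$ be holomorphic in $|v|<2$, real for real $v$, and algebraic of degree $O(1)$. Suppose that $\psi$ extends holomorphically to $\mathbb D$, with $|\psi|\sim1$ and $|h|\sim H_0$ there, for some $H_0>0$. Suppose also that one of the following holds for some $\lambda>0$.

\textbf{Type I:} $|\psi_{uu}|\sim\lambda$ on $\mathbb D$. In this case we put $\nu=0$ and $\tau_-=0$.

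\textbf{Type II:} There are an integer $1\le\nu\lesssim1$ and $\tau_-\in\{0\}\cup\{c_02^{-k}:k\ge0\}$ such that $|\psi_{uu}|\sim\lambda|u|^\nu$ on $\mathbb D\cap\{|u|\ge\tau_-/10\}$. For every $v$, the function $\psi_{uu}(v,\cdot)$ has a complex zero in $|u|\le\tau_-/10$.

Then the following set is called a model region for $\Phi$:
\[
\mathcal R=\{\xi_3(v,\gamma(v)+u,1):\ 1\le\xi_3\le2,\ |v|\le1,\ \tau_-\le|u|\le c_0\}\subset\R^3 .
\]
\end{definition}

By Proposition \ref{hess}, $|H\Phi|\sim H_0$ on $\mathcal R$. No bound is imposed on the size of $\gamma$, so $\mathcal R$ may be a very thin neighborhood of a curved cone.

\begin{proposition}\label{cover}
Assume $H\Phi\not\equiv0$ and $W\not\equiv0$. There is a partition of $\R$ into $O(1)$ intervals $I_c$, indexed by real numbers $c$, with the following property. For all integers $i,j,k,l$, let $B_c(i,j,k,l)$ be the set of $\xi$ with $\xi_1/\xi_3\in I_c$ and
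\[
2^{-i}|H\Phi(\xi)|,\quad 2^{-j}|\xi_1-c\xi_3|,\quad 2^{-k}|\Phi(\xi)|,\quad 2^{-l}\xi_3\ \in[1,2).
\]
Up to a null set, $B_c(i,j,k,l)$ is covered by $O(1)$ sets $L\mathcal R$. Here $L\in GL_3(\R)$, and $\mathcal R$ is a model region for $a\,\Phi\circ L$ with some $a\ne0$.
\end{proposition}

\subsection{Affine restriction estimate}
Taking $p=q=10/3$ in Theorem \ref{main}, we obtain (\ref{AST}) in $\R^4$.

\begin{theorem}\label{restr}
For every real homogeneous polynomial $\Phi$ of degree $m\ge2$ on $\R^3$,
\[
\Big(\int_{\R^3}|\hat f(\xi,\Phi(\xi))|^2\,|H\Phi(\xi)|^{\frac15}d\xi\Big)^{\frac12}\le C_m\|f\|_{L^{10/7}(\R^4)} .
\]
More generally, restriction to the graph is bounded from $L^{p}(\R^4)$ to $L^{3p'/5}(|H\Phi|^{1/5}d\xi)$ for $1\le p\le10/7$, with a constant depending only on $m$.
\end{theorem}

\subsection{Organization of this paper}
Section \ref{secmodel} contains the estimate on a model region, which is the core of the paper. Theorems \ref{main} and \ref{restr} are deduced in Section \ref{secmain}, and Theorem \ref{nec} is proved in Section \ref{secnec}. The two propositions are proved in Section \ref{secprop}.

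Besides the idea from \cite{LW}, we borrow three devices. The Littlewood--Paley reduction is in the spirit of \cite{CKZ}. The decomposition along clusters of roots goes back to Phong--Stein \cite{PS}. Lemma \ref{radial} is a one-dimensional weighted form of the stationary set method of Basu--Guo--Zhang--Zorin-Kranich \cite{BGZZ}.

\textbf{Conventions}: Implicit constants depend only on $m$, on the Lebesgue exponents and on orders of differentiation or decay. The letter $N$ denotes an arbitrarily large integer. A set or function is called \emph{tame} if it is semialgebraic of complexity $O(1)$, uniformly in all parameters. Tameness is preserved by algebraic operations, differentiation and the solution of equations. A tame subset of $\R$ is a union of $O(1)$ points and intervals. A tame function of one variable is $C^1$ and monotone on each of $O(1)$ intervals which fill its domain up to $O(1)$ points. See \cite{BCR} for these facts. The functions $\gamma$ and $\psi$ of Definition \ref{model} are tame on the real domain.

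\section{$L^2\to L^q_tL^p_x$ estimate for a model region}\label{secmodel}

\begin{theorem}\label{modelthm}
Let $\mathcal R$ be a model region, $2<q<\infty$ and $\frac2q+\frac3p=\frac32$. If $g$ is supported in $\mathcal R$, then $\|\E g\|_{L^q_tL^p_x}\lesssim H_0^{-\frac1{3q}}\|g\|_2$.
\end{theorem}

$\bullet$ \textbf{Sketch of the proof:} The expected dispersive bound $|t|^{-3/2}H_0^{-1/2}$ can fail, because a thin curved region focuses along a caustic. For each $v$ the caustic is given by a linear condition on $x$. Removing its $\rho$-neighborhood changes the multiplier by $O(\rho)$, and what remains obeys the dispersive bound with a loss $\rho^{-1/2}$. These two exponents give exactly the range $q>2$. To bound the kernel we integrate first in $u$, then in $v$, and last in the radial variable.

\subsection{Proof of Theorem \ref{modelthm}}
Fix an even $\eta\in C_0^\infty(-2,2)$ which equals $1$ on $[-1,1]$ and is non-increasing on $[0,\infty)$. Put
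\[
b(u)=\eta(u/c_0)-\eta(2u/\tau_-),
\]
where the second term is omitted if $\tau_-=0$. Fix a non-negative $\beta\in C_0^\infty(0,\infty)$, depending only on $m$, such that $\beta(\xi_3\psi)=1$ on $\mathcal R$.

The map $(r,v,u)\mapsto rz(v,u)$ has Jacobian $r^2\psi^{-3}$. So there is a bounded function $w_0\ge0$, supported where $\xi_3\sim1$ and with $w_0\sim1$ on $\mathcal R$, such that $\fm_t=e^{it\Phi}w_0$ has the kernel
\begin{equation}\label{kernel}
K[\fm_t](x):=\int e^{ix\cdot\xi}\fm_t(\xi)\,d\xi=\int_{-1}^1\!\iint e^{i(tr^m+r\,x\cdot z(v,u))}\beta(r)b(u)\,du\,dr\,dv .
\end{equation}
From now on $T=\max\{1,|t|\}$.

\begin{theorem}\label{split}
For $t\in\R$ and $0<\rho\le1$ we can write $\fm_t=\fm_t^\rho+\fr_t^\rho$, where
\[
\|\fr^\rho_t\|_\infty\lesssim\rho,\qquad \|K[\fm^\rho_t]\|_\infty\lesssim\rho^{-\frac12}T^{-\frac32}H_0^{-\frac12}.
\]
\end{theorem}

Assume Theorem \ref{split} for the moment. We have, with uniform convergence,
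\[
\fm_t=\fm_t^1+\sum_{k\ge0}\big(\fm_t^{2^{-k-1}}-\fm_t^{2^{-k}}\big).
\]
The $k$-th term is $O(2^{-k})$ and its kernel is $O(2^{k/2}T^{-3/2}H_0^{-1/2})$. The term $\fm_t^1$ satisfies these bounds with $k=0$. Let $\theta=1-\frac2p=\frac4{3q}$, so that $\theta<2/3$. The Riesz--Thorin theorem gives
\[
\|\fm_t(D)\|_{L^{p'}\to L^p}\lesssim\sum_{k\ge0}2^{-k(1-\theta)+k\theta/2}\big(T^{-\frac32}H_0^{-\frac12}\big)^\theta\lesssim|t|^{-\frac2q}H_0^{-\frac2{3q}} .
\]
The $TT^*$ argument and the Hardy--Littlewood--Sobolev inequality, as in \cite{GV}, now yield
\[
\|\E(\sqrt{w_0}\,g)\|_{L^q_tL^p_x}\lesssim H_0^{-\frac1{3q}}\|g\|_2 .
\]
Since $w_0\sim1$ on $\mathcal R$, Theorem \ref{modelthm} follows. \hfill$\Box$

\subsection{Proof of Theorem \ref{split}}
We begin with a lemma which extracts the radial decay. For a function $\alpha(v,r)$, let $\|\alpha\|_*$ be the sum of the supremum and the total variation of the map $v\mapsto\alpha(v,\cdot)\in C^1(\operatorname{supp}\beta)$. The variation is taken over the components of the domain.

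\begin{lemma}\label{radial}
Let $V\subset[-1,1]$ be tame, and let $\phi$ and $w\ge0$ be bounded tame functions on $V$. Then
\[
\Big|\int_V\!\int e^{i(tr^m+r\phi(v))}\beta(r)\alpha(v,r)w(v)\,dr\,dv\Big|\lesssim T^{-\frac12}\|\alpha\|_*\,Q,\qquad Q=\sup_\sigma\int_{V\cap\{|\phi-\sigma|\le1\}}w\,dv .
\]
\end{lemma}

\begin{proof}
Since $m\ge2$, van der Corput's lemma gives
\begin{equation}\label{vdc}
\Big|\int e^{i(tr^m+r\sigma)}\beta(r)a(r)\,dr\Big|\lesssim T^{-\frac12}\|a\|_{C^1}\qquad\text{for all }\sigma .
\end{equation}
We may assume that $V$ is an interval on which either $\phi$ is constant, or $\phi'\neq0$ and $w/|\phi'|$ is continuous and monotone. In the first case (\ref{vdc}) suffices.

In the second case take $\sigma=\phi(v)$ as the variable. Then $w\,dv=R(\sigma)d\sigma$ with $R$ monotone. Remove a $\sigma$-interval of length $1$ (or everything, if the range is shorter) at the end where $R$ is larger. By (\ref{vdc}) it contributes $O(T^{-1/2}\|\alpha\|_*Q)$. On the rest we have $R\le Q$, so $\|\alpha R\|_*\lesssim\|\alpha\|_*Q$. We integrate $e^{ir\sigma}$ by parts in $\sigma$ and apply (\ref{vdc}) for each $\sigma$.
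\end{proof}

We will also use the sublevel set bound
\begin{equation}\label{sub}
|\{v\in J:|\phi(v)-\sigma|\le L\}|\lesssim(L/\Lambda)^{\frac12}\qquad\text{if }|\phi''|\ge\Lambda\text{ on the interval }J .
\end{equation}

\medskip
\textbf{Step 1: Notation.} Put
\[
\psi_0=\psi(\cdot,0),\qquad\psi_1=\psi_u(\cdot,0),\qquad A=\psi_0''-\psi_1\gamma'',\qquad\mathcal N=|\gamma''|+|\psi_0''| .
\]
We use Cauchy's estimates and the maximum principle. For $|v|\le1$ and $|u|\le\frac12$, all derivatives of $\psi$ are $O(1)$. Also $\lambda\lesssim1$ and $|\psi_{uu}|+|\psi_{uuv}|\lesssim\lambda\max\{|u|,\tau_-\}^\nu$. Since $h(v,0)=A\psi_{uu}(v,0)-(\psi_1')^2$,
\begin{equation}\label{typeI}
H_0\lesssim\lambda|A|+|\psi_1'|^2\lesssim\mathcal N+1\qquad\text{in Type I.}
\end{equation}
In Type II we have $h=-\psi_{uv}^2$ at a zero of $\psi_{uu}(v,\cdot)$. Comparing with that point, we get
\begin{equation}\label{typeII}
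H_0^{\frac12}\lesssim|\psi_1'|+\lambda\tau_-^{\nu+1}\lesssim1,\qquad|\psi_{uv}|\lesssim H_0^{\frac12}+\lambda\max\{|u|,\tau_-\}^{\nu+1}.
\end{equation}

Fix $x$, and define
\[
\Psi(v,u)=x\cdot z(v,u),\qquad\sigma_0(v)=\Psi(v,0),\qquad\Delta(v)=x_2\gamma''(v)-\sigma_0(v)\psi_0''(v).
\]
From $\sigma_0\psi_0=x_1v+x_2\gamma+x_3$ we obtain $(\psi_0^2\sigma_0')'=\psi_0\Delta$. So $\sigma_0$ has second derivative $\psi_0^3\Delta$ in the variable $\int dv/\psi_0^2$. By (\ref{sub}) and tameness,
\begin{equation}\label{sub0}
|\{v:|\sigma_0(v)-\sigma|\le L,\ |\Delta(v)|\ge\Lambda\}|\lesssim(L/\Lambda)^{\frac12}.
\end{equation}

\medskip
\textbf{Step 2: Removal of the caustic.} In Type I put
\[
\vartheta(v)=1-\eta\Big(\frac{\Delta(v)}{\rho\,\mathcal N(v)}\Big),
\]
with $\vartheta=1$ where $\mathcal N=0$. In Type II put $\vartheta\equiv1$. The variation of $\vartheta$ is $O(1)$, and
\begin{equation}\label{offc}
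|\Delta|\ge\rho\,\mathcal N\quad\text{wherever }\vartheta\ne0,\qquad\text{in Type I.}
\end{equation}
Let $K^\rho(x)$ be the integral (\ref{kernel}) with the extra factor $\vartheta(v)$. Steps 3--6 will show that
\begin{equation}\label{goal}
|K^\rho(x)|\lesssim\rho^{-\frac12}T^{-\frac32}H_0^{-\frac12}.
\end{equation}

We first check that (\ref{goal}) implies the theorem. This is clear in Type II, with $\fr^\rho_t=0$. In Type I we have $\Delta/\mathcal N=x\cdot e(v)$, where
\[
e(v)=\mathcal N^{-1}\big(\gamma''(v)(0,1,0)-\psi_0''(v)z(v,0)\big).
\]
Hence $1-\vartheta=\frac{\rho}{2\pi}\int\hat\eta(\rho y)e^{iy\,x\cdot e(v)}dy$ where $\mathcal N\ne0$. It follows that $K[\fm_t]-K^\rho=K[\mathfrak n]$. Here $\mathfrak n$ is the image, under the map $(y,r,u,v)\mapsto rz(v,u)+ye(v)$, of the finite measure
\[
\tfrac{\rho}{2\pi}\,\hat\eta(\rho y)\,e^{itr^m}\beta(r)b(u)\mathbf 1_{\{|v|\le1,\ \mathcal N(v)\ne0\}}\,dy\,dr\,du\,dv .
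\]

For fixed $v$ the image lies in the plane $\xi_1=v\xi_3$. On this plane we use the coordinates $(\xi_3,\xi_2-\gamma(v)\xi_3)$. In these coordinates:
\begin{itemize}
\item $rz=(r/\psi,ru/\psi)$. This is an injective function of $(r,u)$, with Jacobian $r/\psi^2\sim1$ and with image of diameter $O(1)$.
\item $e(v)=\mathcal N^{-1}(-\psi_0''/\psi_0,\gamma'')$ has length $\sim1$.
\end{itemize}
So a given point of the plane is reached only for $y$ in a set of measure $O(1)$. The density of $\mathfrak n$ with respect to $dv\,d\xi_2\,d\xi_3$ is therefore $O(\rho)$. As $d\xi=|\xi_3|\,dv\,d\xi_2\,d\xi_3$, we get $|\mathfrak n(\xi)|\lesssim\rho/|\xi_3|$.

Choose $\tilde\beta\in C_0^\infty(0,\infty)$ with $\tilde\beta(\xi_3)=1$ on the support of $w_0$, and set
\[
\fr^\rho_t=\tilde\beta(\xi_3)\,\mathfrak n,\qquad\fm^\rho_t=\tilde\beta(\xi_3)(\fm_t-\mathfrak n).
\]
Then $\|\fr^\rho_t\|_\infty\lesssim\rho$. Moreover $K[\fm_t^\rho]$ is the convolution of $K^\rho$ with a measure of mass $O(1)$. It remains to prove (\ref{goal}).

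\medskip
\textbf{Step 3: Decomposition in $u$.} To a scale $\tau$ we attach the number
\[
s=s(\tau)=T\lambda\tau^{\nu+2}.
\]
Let $s_0$ be a large constant. We split $b$ into pieces $b_*(u)=\tilde b(u/\tau)$, with $\tilde b$ from a fixed finite set of bump functions.

In Type I there is one piece, $b$ itself, with $\tau=c_0$. We call it \emph{oscillatory} if $s\ge s_0$, and \emph{flat} otherwise.

In Type II, $b$ is almost everywhere the sum of the functions $\eta(u/\tau)-\eta(2u/\tau)$ over $\tau=c_02^{-k}\ge\tau_-$, $k\ge0$. If $s(\tau)\ge s_0$, the two halves of this function, supported in $\pm[\tau/2,2\tau]$, are \emph{oscillatory} pieces. The remaining terms telescope to at most two \emph{flat} pieces $\pm\eta(u/\tau)$, each with $\tau\ge\tau_-/2$ and $s<s_0$.

Altogether there are $O(\log(2+T))$ pieces, and $\sum s^{-1/2}\lesssim1$ over the oscillatory ones. For a piece of scale $\tau$ define
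\[
\mu(v)=\tau\big(x_2-\sigma_0\psi_1\big),\qquad\omega=\frac u{\tau\psi},\qquad f=\frac{\psi-\psi_0-u\psi_1}{\psi}.
\]
Since $\Psi\psi=\sigma_0\psi_0+x_2u$, we have the exact formulas
\begin{equation}\label{phase}
\Psi=\sigma_0+\mu\omega-\sigma_0f,\qquad\Delta=\tau^{-1}\mu\gamma''-\sigma_0A .
\end{equation}
For small $c_0$ we have $\partial_u\omega=(\psi-u\psi_u)/(\tau\psi^2)\sim1/\tau$ on $|u|\le8c_0$. So $\omega$ can replace $u$ as a variable, and a computation gives
\begin{equation}\label{fww}
\partial_\omega^2f=\tau^2\,\frac{\psi_0\,\psi^3\,\psi_{uu}}{(\psi-u\psi_u)^3}.
\end{equation}
By Cauchy's estimates, $f=\lambda\tau^{\nu+2}\tilde f(v,\omega)$, where $\tilde f$ and all its derivatives are $O(1)$ for $|u|\le4\tau$. Therefore
\begin{equation}\label{Fstar}
F_*(v,r):=\int e^{ir\Psi}b_*\,du=\tau\,e^{ir\sigma_0}\int e^{ir(\mu\omega-\varsigma s\tilde f(v,\omega))}a(v,\omega)\,d\omega,\qquad\varsigma=\frac{\sigma_0}T .
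\end{equation}
The amplitude $a$ is supported in $|\omega|\lesssim1$ and has uniformly bounded derivatives.

\medskip
\textbf{Step 4: The radially non-stationary part.} Let $C_1$ be a large constant depending on $\operatorname{supp}\beta$. Put
\[
V_0=\{v\in[-1,1]:T/C_1\le|\sigma_0(v)|\le C_1T\}
\]
if $T\ge4C_1$, and $V_0=\emptyset$ otherwise. We claim that for $v\notin V_0$,
\begin{equation}\label{crude}
\Big|\int e^{itr^m}\beta(r)F_*(v,r)\,dr\Big|\lesssim(T+|\sigma_0|+|\mu|)^{-N}.
\end{equation}
Note that $|f|+|\partial_\omega f|\lesssim c_0^2$. We choose a small constant $\epsilon_1$, and then $c_0$ with $c_0^2\ll\epsilon_1$.

If $|\mu|\ge\epsilon_1(T+|\sigma_0|)$, then (\ref{crude}) follows by integration by parts in $\omega$. Otherwise $|\Psi-\sigma_0|\lesssim\epsilon_1(T+|\sigma_0|)$. Since $v\notin V_0$, either $T+|\sigma_0|\lesssim1$ and the claim is trivial, or $|mtr^{m-1}+\Psi|\gtrsim T+|\sigma_0|$ and we integrate by parts in $r$. This proves (\ref{crude}).

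Next, for $L\ge1$,
\[
|\{v:\vartheta(v)\neq0,\ |\sigma_0(v)|\le L\}|\lesssim\big(L/(\rho H_0)\big)^{\frac12}.
\]
This is trivial if $H_0\lesssim1$, which covers Type II by (\ref{typeII}). Otherwise (\ref{typeI}) and (\ref{offc}) give $|\Delta|\gtrsim\rho H_0$, and we use (\ref{sub0}).

Summing over dyadic $L\ge T$ and over the pieces, we find that $v\notin V_0$ contributes $O(T^{-3/2}(\rho H_0)^{-1/2})$ to $K^\rho$. In the rest of the proof $v\in V_0$, so that $|\varsigma|\sim1$.

\medskip
\textbf{Step 5: Flat pieces and tails.} For a flat piece, integration by parts in (\ref{Fstar}) shows that $F_*$ has the form
\begin{equation}\label{tail}
\tau\,e^{ir\sigma_0}\alpha(v,\varsigma,\mu,r),\qquad|\partial^j\alpha|\lesssim(1+s+|\mu|)^{-N}\quad\text{for all }j .
\end{equation}

Now consider an oscillatory piece. Let $J_*=[-4\tau,4\tau]$ in Type I, and $J_*=\pm[\tau/4,4\tau]$ in Type II. By (\ref{fww}), $|\partial^2_\omega\tilde f|\sim1$ on $J_*$, so $\Psi(v,\cdot)$ has at most one critical point $u_c(v)$ there. The phase in (\ref{Fstar}) is $r\varsigma s(\kappa\omega-\tilde f)$, with $\kappa=\mu/(\varsigma s)$.

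Take a smooth cutoff in $(v,\kappa)$ which equals $1$ when $u_c$ is near the support of $b_*$, and which is supported where $u_c$ exists in the interior of $J_*$. The complementary part has the form (\ref{tail}), by integration by parts. To the other part we apply the method of stationary phase with parameters \cite[Chapter VIII]{St}. It equals
\begin{equation}\label{stat}
e^{ir\Psi(v,u_c)}\,|\Psi_{uu}(v,u_c)|^{-\frac12}\Big(\sqrt{2\pi}\,e^{\pm i\pi/4}r^{-\frac12}b_*(u_c)+s^{-1}\alpha_*(v,\kappa,\varsigma,r)\Big).
\end{equation}
Here $\pm$ is the sign of $\Psi_{uu}$. The function $\alpha_*$ has bounded derivatives and vanishes unless $u_c\in J_*$.

We postpone the terms (\ref{stat}) to Step 6 and estimate the terms (\ref{tail}). Restrict $v$ to the tame set where $M\le1+|\mu|<2M$, with $M\ge1$ dyadic. By tameness, the amplitude $\vartheta\alpha$ has $\|\cdot\|_*$-norm $O((s+M)^{-N})$. We apply Lemma \ref{radial} with $\phi=\sigma_0$, and with $w$ the indicator function of the tame set $\{\vartheta\ne0\}$. Let
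\[
Z=\{v\in V_0:\ \vartheta\ne0,\ |\mu|\le2M,\ |\sigma_0-\sigma|\le1\}.
\]
It is enough to show, uniformly in $\sigma$, that
\begin{equation}\label{Z}
\tau|Z|\lesssim(s+M)\,\rho^{-\frac12}\,T^{-1}H_0^{-\frac12}.
\end{equation}
Indeed, the resulting bounds are summable over $M$ and over the pieces, and their sum is acceptable for (\ref{goal}). We may assume $|\sigma|\sim T$. Let $\epsilon_2$ be a small constant.

$\bullet$ \textbf{(i)} The part of $Z$ where $|\psi_1'|\ge\epsilon_2H_0^{1/2}$. On $Z$ we have $|x_2-\sigma\psi_1|\lesssim M/\tau$. So this part has measure $O(M\tau^{-1}T^{-1}H_0^{-1/2})$.

$\bullet$ \textbf{(ii)} The rest of $Z$, in Type II. If it is not empty, (\ref{typeII}) gives $H_0^{1/2}\lesssim\lambda\tau^{\nu+1}=s/(T\tau)$. Then (\ref{Z}) follows from $|Z|\le2$.

$\bullet$ \textbf{(iii)} The rest of $Z$, in Type I. Here $\tau\sim1$ and $s\sim T\lambda$, and (\ref{typeI}) gives $T|A|\gtrsim T^2H_0/s$. By (\ref{phase}) and (\ref{offc}),
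\[
T|A|\lesssim|\Delta|+M|\gamma''|\lesssim M\rho^{-1}|\Delta| .
\]
Thus $|\Delta|\gtrsim\rho T^2H_0/(sM)$. By (\ref{sub0}), this part has measure $O((sM/\rho)^{1/2}T^{-1}H_0^{-1/2})$.

This proves (\ref{Z}).

\medskip
\textbf{Step 6: The stationary terms.} The number of oscillatory pieces is not bounded, so we add the terms (\ref{stat}) before estimating them. In Type II we treat $u>0$ and $u<0$ separately.

The union $U$ of the intervals $J_*$ is an interval on which $\psi_{uu}\neq0$. By (\ref{phase}) and (\ref{fww}), $\Psi(v,\cdot)$ is strictly convex or strictly concave in $u/\psi$ on $U$. So it has at most one critical point $u_c(v)$ in $U$. Let $V_1\subset V_0$ be the set where $u_c$ exists, and put
\[
\phi(v)=\Psi(v,u_c(v)),\qquad w(v)=|\Psi_{uu}(v,u_c(v))|^{-\frac12}.
\]
The set $V_1$ and the functions $u_c,\phi,w$ are tame.

The sum of the terms (\ref{stat}), multiplied by $\vartheta$, equals $e^{ir\phi}w\,\alpha$ with $\|\alpha\|_*\lesssim1$. To see this, note that the functions $b_*$ in the leading terms telescope to a function of variation $O(1)$, and that $u_c$ is piecewise monotone. For the remainders we use $\sum s^{-1}\lesssim1$. By Lemma \ref{radial}, it remains to prove that
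\begin{equation}\label{Y}
\int_Yw\,dv\lesssim T^{-1}H_0^{-\frac12},\qquad Y=\{v\in V_1:|\phi(v)-\sigma|\le1\},
\end{equation}
uniformly in $\sigma$.

At $u=u_c$ we have $\mu=\sigma_0\partial_\omega f$, so $|\phi|\sim|\sigma_0|\sim T$. Hence we may assume $|\sigma|\sim T$. Differentiating $\Psi\psi=x_1v+x_2(\gamma+u)+x_3$ in $u$, we also get, at $u=u_c$,
\[
x_2=\phi\,\psi_u,\qquad\psi\,\Psi_{uu}=-\phi\,\psi_{uu}.
\]
Consider
\[
G(v,u)=x_1v+x_2(\gamma(v)+u)+x_3-\sigma\psi(v,u).
\]
Let $v\in Y$, and let $u_c(v)\in J_*$ for a piece of scale $\tau$. At $u_c$ we have $G=(\phi-\sigma)\psi=O(1)$ and $G_u=(\phi-\sigma)\psi_u=O(1)$. Also $|G_{uu}|\sim s/\tau^2$ for $|u-u_c|\le\tau/8$.

If $s_0$ is large, $G_u(v,\cdot)$ therefore has a zero $u_1(v)$ with $|u_1-u_c|\lesssim\tau^2/s$ and $|u_1-u_c|\le\tau/8$. The function $u_1$ is tame, and it is smooth on each interval of $Y$. Put $\mathcal L(v)=G(v,u_1(v))$. Then $|\mathcal L|\lesssim1$ on $Y$. Using $x_2=\sigma\psi_u$ at $u_1$, we find
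\[
u_1'=-\frac{\psi_{uv}}{\psi_{uu}},\qquad
\mathcal L''=G_{vv}-\frac{G_{uv}^2}{G_{uu}}=-\frac{\sigma h}{\psi_{uu}} .
\]
Consequently
\begin{equation}\label{Lpp}
|\mathcal L''|\sim\frac{TH_0}{\lambda|u_1|^\nu},\qquad w\sim\big(T\lambda|u_1|^\nu\big)^{-\frac12}\sim T^{-1}H_0^{-\frac12}|\mathcal L''|^{\frac12}.
\end{equation}
So (\ref{Y}) is equivalent to $\int_Y|\mathcal L''|^{1/2}dv\lesssim1$. In Type I, $|\mathcal L''|$ has constant size, and this follows from (\ref{sub}).

In Type II, let $Y_\tau=\{v\in Y:\tau\le|u_1|<2\tau\}$ for dyadic $\tau$. If $Y_\tau\neq\emptyset$, then $s(\tau)\gtrsim1$ and $\tau\gtrsim\tau_-$. By (\ref{sub}) and (\ref{Lpp}),
\[
\int_{Y_\tau}|\mathcal L''|^{\frac12}dv\lesssim1 .
\]
We claim that only $O(1)$ of the sets $Y_\tau$ are non-empty. By (\ref{typeII}) and (\ref{Lpp}), on $Y_\tau$ we have
\[
\big|(\log|u_1|)'\big|\lesssim1+\frac{H_0^{1/2}}{\lambda\tau^{\nu+1}}\lesssim1+s(\tau)^{-\frac12}|\mathcal L''|^{\frac12}.
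\]
Integrating and summing over $\tau$ gives
\[
\int_Y\big|(\log|u_1|)'\big|\,dv\lesssim1+\sum_{s(\tau)\gtrsim1}s(\tau)^{-\frac12}\lesssim1 .
\]
Since $Y$ has $O(1)$ components, the claim follows.

This proves (\ref{Y}). Hence (\ref{goal}) holds, and the proof of Theorem \ref{split} is complete. \hfill$\Box$

\section{Proofs of Theorem \ref{main} and Theorem \ref{restr}}\label{secmain}

Let $a\ne0$ and $L\in GL_3(\R)$. Replace $(\Phi,g)$ by $(a\,\Phi\circ L,\,g\circ L)$. A change of variables shows that the quotient $\|\E(|H\Phi|^\kappa g)\|_{L^q_tL^p_x}/\|g\|_2$ is multiplied by
\begin{equation}\label{inv}
|a|^{3\kappa-\frac1q}\,|\det L|^{2\kappa+\frac1p-\frac12}.
\end{equation}
For the exponents in (\ref{strich}), this factor equals $1$.

\medskip
\textbf{Proof of Theorem \ref{main}.} We may assume $H\Phi\not\equiv0$. By Proposition \ref{hess} and (\ref{inv}), we may also assume $W\not\equiv0$. By the triangle inequality and the symmetry $\xi\mapsto-\xi$, we may suppose that $g$ is supported where $\xi_3>0$ and $\xi_1/\xi_3\in I_c$, for one value of $c$.

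Let $g_{ijkl}$ be the restriction of $g$ to $B_c(i,j,k,l)$. By density we may assume that only finitely many of these functions are non-zero. Theorem \ref{modelthm}, Proposition \ref{cover} and (\ref{inv}) show that
\begin{equation}\label{block}
\|\E g_0\|_{L^q_tL^p_x}\lesssim2^{-\frac i{3q}}\|g_0\|_2
\end{equation}
whenever $g_0$ is supported in $B_c(i,j,k,l)$, $2<q<\infty$ and $\frac2q+\frac3p=\frac32$.

We first suppose that $2<q\le10/3$, which means $q\le p$. Write $u_{ijkl}=\E(|H\Phi|^{1/(3q)}g_{ijkl})$.

$\bullet$ \textbf{Summation in $i$.} Let $1/q_\pm=1/q\pm\epsilon$ with $\epsilon$ small. Let $p_\pm$ be the corresponding space exponents, and put $X_\pm=L^{q_\pm}_tL^{p_\pm}_x$. By (\ref{block}),
\[
\|u_{ijkl}\|_{X_\pm}\lesssim2^{\mp\epsilon i/3}\|g_{ijkl}\|_2 .
\]
The $J$-method of real interpolation gives
\[
\Big\|\sum_iu_{ijkl}\Big\|_{(X_-,X_+)_{1/2,q}}\lesssim\Big(\sum_i\|g_{ijkl}\|_2^q\Big)^{\frac1q}\le\Big(\sum_i\|g_{ijkl}\|_2^2\Big)^{\frac12}.
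\]
We now use the Lions--Peetre theorem \cite[\S1.18.4]{Tr}. It states that
\[
(L^{q_-}(A_-),L^{q_+}(A_+))_{1/2,q}=L^q\big((A_-,A_+)_{1/2,q}\big)\qquad\text{when }\frac1q=\frac1{2q_-}+\frac1{2q_+}.
\]
Thus $(X_-,X_+)_{1/2,q}=L^q_tL^{p,q}_x$. This space embeds in $L^q_tL^p_x$, because $q\le p$.

$\bullet$ \textbf{Summation in $j,k,l$.} The space-time Fourier transform of $\sum_iu_{ijkl}$ is supported where $|\xi_1-c\xi_3|\sim2^j$, $\xi_3\sim2^l$, and the time frequency has size $\sim2^k$. These are three independent linear forms.

We apply the Littlewood--Paley inequality in the first two forms for fixed $t$. In the time variable we apply its vector-valued form \cite{BCP}. Since $2\le p,q<\infty$, Minkowski's inequality then gives
\[
\Big\|\sum_{i,j,k,l}u_{ijkl}\Big\|_{L^q_tL^p_x}\lesssim\Big(\sum_{j,k,l}\Big\|\sum_iu_{ijkl}\Big\|^2_{L^q_tL^p_x}\Big)^{\frac12}\lesssim\|g\|_2 .
\]

This proves (\ref{strich}) for $2<q\le10/3$. The case $q=\infty$ is Plancherel's theorem. The remaining cases follow by complex interpolation for the family $g\mapsto\E(|H\Phi|^\zeta g)$, $0\le\operatorname{Re}\zeta\le1/10$. \hfill$\Box$

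\medskip
\textbf{Proof of Theorem \ref{restr}.} The first assertion is the dual of (\ref{strich}) with $p=q=10/3$. The second follows by interpolation with the trivial $L^1\to L^\infty$ bound. \hfill$\Box$

\section{Proof of Theorem \ref{nec}}\label{secnec}

\textbf{(1)} The factor (\ref{inv}) must be bounded in $a$ and $L$. This forces $\kappa=\frac1{3q}$ and $\frac2q+\frac3p=\frac32$.

Next fix $\Phi$ and $g_0$ with $u_0=\E(|H\Phi|^\kappa g_0)\ne0$. Let $g=\sum_{j=1}^J\pm e^{-it_j\Phi}g_0$, with the signs chosen so that $\|g\|_2^2\le J\|g_0\|_2^2$. The corresponding solution is $\sum_j\pm u_0(x,t-t_j)$. As the gaps between the $t_j$ tend to infinity, its norm tends to $J^{1/q}\|u_0\|_{L^q_tL^p_x}$. Letting $J\to\infty$, we get $q\ge2$.

\textbf{(2)} Let $g$ be the indicator function of the shell $\delta\le|\xi|-1\le2\delta$, with $\delta$ small. On this shell
\[
H\Phi=16(12|\xi|^2-4)(|\xi|^2-1)^2\sim\delta^2,\qquad\Phi\sim\delta^2 .
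\]
Hence $|\E(|H\Phi|^{1/(3q)}g)|\gtrsim\delta^{1+\frac2{3q}}$ for $|x|\ll1$ and $|t|\ll\delta^{-2}$. Inequality (\ref{strich}) would give $\delta^{1-\frac4{3q}}\lesssim\delta^{\frac12}$. This requires $q\ge8/3$. \hfill$\Box$

\section{Proofs of Proposition \ref{hess} and Proposition \ref{cover}}\label{secprop}

\subsection{Proof of Proposition \ref{hess}}
Let $\Theta=\Phi^{1/m}$, which is homogeneous of degree one. Then
\[
D^2\Phi=m\Theta^{m-1}\big(D^2\Theta+(m-1)\Theta^{-1}\nabla\Theta\,\nabla\Theta^T\big).
\]
The symmetric matrix $D^2\Theta$ annihilates $\xi$. So at a point with $\xi_3=1$ its adjugate is $h_1\,\xi\xi^T$, where $h_1$ is the Hessian determinant of $\Theta(\cdot,\cdot,1)$. By Euler's identity $\xi\cdot\nabla\Theta=\Theta$, we obtain $H\Phi=m^3(m-1)\Theta^{3m-2}h_1$.

In the unimodular frame $(1,\gamma')$, $(0,1)$, the Hessian of $\Theta(\cdot,\cdot,1)$ has the entries $\psi_{vv}-\gamma''\psi_u$, $\psi_{uv}$ and $\psi_{uu}$. So $h_1=h$.

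Direct differentiation gives $W=m^2\Theta^{2m-1}\partial_2^2\Theta$. Suppose $W\equiv0$ in every linear coordinate system. Then $|\Phi|^{1/m}$ is linear on an open set, and so $H\Phi\equiv0$. \hfill$\Box$

\subsection{Proof of Proposition \ref{cover}}
Write $\xi=\xi_3(y_1,y_2,1)$. We regard $\Phi$, $H\Phi$ and $W$ as polynomials in $y_2$, with coefficients depending on $y_1$. Let $z_\alpha(y_1)$ be the roots of these three polynomials, listed with multiplicity. There are $O(1)$ of them. At least one is a root of $\Phi$, since otherwise $\Phi$ would not depend on $\xi_2$ and $H\Phi$ would vanish.

\medskip
\textbf{The variable $y_1$.} Let $\mathcal F$ consist of the three leading coefficients and of all functions $z_\alpha-\frac12(z_{\alpha'}+z_{\alpha''})$. Every branch of these functions is algebraic of degree $O(1)$. Hence there is a non-empty set $\mathcal S\subset\mathbb C$ of $O(1)$ points with the following property. On every disc avoiding $\mathcal S$ the roots are holomorphic, and each $F\in\mathcal F$ is either identically zero or free of zeros.

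A non-constant $F\in\mathcal F$ takes each value $O(1)$ times. So on such a disc the image of $\log F$ contains no disc of large radius. Bloch's theorem then gives, for $F\not\equiv0$,
\begin{equation}\label{bloch}
|F'(y_1)/F(y_1)|\lesssim\operatorname{dist}(y_1,\mathcal S)^{-1}.
\end{equation}

Let $c$ run over the real parts of the points of $\mathcal S$. Let $I_c$ be the set of real numbers for which $c$ is the nearest of these real parts, with ties broken arbitrarily. Then $\operatorname{dist}(y_1,\mathcal S)\ge|y_1-c|$ on $I_c$.

Fix $B=B_c(i,j,k,l)$. On $B$ we have $|y_1-c|\sim2^{j-l}$. By (\ref{bloch}), the range of $y_1$ is covered by $O(1)$ intervals $\{y_1^0+\delta v:|v|\le1\}$, with $\delta\sim2^{j-l}$, such that
\begin{equation}\label{stable}
|F(v)-F(0)|\le\tfrac1{100}|F(0)|\qquad\text{for all complex }|v|<2\text{ and all }F\in\mathcal F .
\end{equation}
We fix one such interval and use $v$ as the variable.

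\medskip
\textbf{The variable $y_2$.} Split $B$ into $O(1)$ parts according to which root is nearest to $y_2$. Consider the part $B'$ where this root is $z_{\alpha_0}$. The function $\overline{z_{\alpha_0}(\bar v)}$ is also a root. Put
\[
\gamma_0(v)=\tfrac12\big(z_{\alpha_0}(v)+\overline{z_{\alpha_0}(\bar v)}\big),\qquad u=y_2-\gamma_0(v),\qquad\zeta_\alpha=z_\alpha-\gamma_0\in\mathcal F,\qquad d_\alpha=|\zeta_\alpha(0)| .
\]
On $B'$ we have $|u-\zeta_\alpha(v)|\ge|y_2-z_{\alpha_0}(v)|\ge|u|$. Therefore
\[
|u-\zeta_\alpha(v)|\ge\tfrac12\max\{|u|,|\zeta_\alpha(v)|\}\qquad\text{for all }\alpha .
\]
Let $u_*\ne0$ be the $u$-coordinate of a point of $B'$. By (\ref{stable}),
\begin{equation}\label{units}
|u-\zeta_\alpha(v)|\sim\max\{|u_*|,d_\alpha\}\qquad\text{for all complex }|v|<2,\ |u-u_*|<|u_*|/10 .
\end{equation}
So each of $|\Phi|$, $|H\Phi|$, $|W|$ is comparable to a constant on this complex domain. We call the real set $\{|v|\le1,\ |u-u_*|\le c_0|u_*|/10\}$ a \emph{box}. The part of $B'$ on which $|u|$ lies in a fixed dyadic range is covered by $O(1)$ boxes.

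Let $K=4/c_0\ge80$. The points of $B'$ with $d_\alpha/K\le|u|\le Kd_\alpha$ for some $\alpha$ are covered by $O(1)$ boxes. The other positive values of $|u|$ form $O(1)$ intervals $(\tau_1,\tau_2)$. For such an interval, each root is either \emph{inner}, meaning $d_\alpha\le\tau_1/K$, or \emph{outer}, meaning $d_\alpha\ge K\tau_2$. There are two cases.

$\bullet$ \textbf{Some root of $\Phi\cdot H\Phi$ is inner.} By (\ref{units}), $|\Phi\cdot H\Phi|(y_1,y_2,1)$ is comparable to a constant times a positive power of $|u|$ on this part of $B'$. But this quantity has a fixed size on $B$. So $|u|$ lies in $O(1)$ dyadic ranges, and again $O(1)$ boxes suffice.

$\bullet$ \textbf{All roots of $\Phi\cdot H\Phi$ are outer.} Then $\tau_2<\infty$. On the complex domain $|v|<2$, $|u|<\tau_2/c_0$, both $|\Phi|$ and $|H\Phi|$ are comparable to constants. Let $\nu$ be the number of inner roots of $W$. They satisfy $|\zeta_\alpha(v)|\le\tau_1/40$. Hence $|W|$ is comparable to a constant times $|u|^\nu$ on the part of the domain where $|u|\ge\tau_1/20$. If $\nu=0$, there are no inner roots, and so $\tau_1=0$.

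\medskip
\textbf{Normalization.} For a box put $\tau_*=|u_*|/10$. In the last case put $u_*=0$ and $\tau_*=\tau_2/c_0$. Define
\[
L\xi=2^l\big(\delta\xi_1+y_1^0\xi_3,\ \tau_*\xi_2,\ \xi_3\big),\qquad\gamma=(\gamma_0+u_*)/\tau_* .
\]
Choose $a$ so that $a\,\Phi\circ L$ equals $1$ at $(0,\gamma(0),1)$.

The function $a\,\Phi\circ L(v,\gamma(v)+u,1)$ is holomorphic and of size $\sim1$ on $\mathbb D$. It therefore has a holomorphic $m$-th root $\psi$ which is positive at real points. The identities in Proposition \ref{hess} extend to $\mathbb D$. They convert our information on $H\Phi$ and $W$ into the conditions on $h$ and $\psi_{uu}$ in Definition \ref{model}.

A box, or the last case with $\nu=0$, gives a region of Type I. The last case with $\nu\ge1$ gives a region of Type II. There $\tau_-$ is the largest number in $\{0\}\cup\{c_02^{-k}:k\ge0\}$ not exceeding $\tau_1/\tau_*$, so that $\tau_-\ge\tau_1/(2\tau_*)$.

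The implicit constants in (\ref{units}) and in the last case do not depend on $c_0$. Only the number of regions does. The regions $L\mathcal R$ cover $B'$ except for the null set $u=0$. \hfill$\Box$

\end{document}
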